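# Magnetic fields with a Dirac zero mode: stability, even dimensions, and closed spin manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhang proved a lower bound on the $L^{n/2}$ norm of a magnetic field on $S^n$ that supports a Dirac zero mode. In odd dimensions, where their bound is sharp, we add a remainder term with the optimal exponent. In every even dimension $n\ge6$ we increase their constant, and we construct zero modes showing that the gain has the correct order in $n$. We also find the best constant valid on all closed spin manifolds, which shows that their inequality does not extend to that class.

## 1. Results

Let $(M,g)$ be a closed connected spin manifold of dimension $n\ge3$ with scalar curvature $R$. Put
$$p=\frac n2,\qquad q=\frac{2n}{n-2},\qquad \nu=\Big\lfloor \frac n2\Big\rfloor,\qquad \mu=\Big\lfloor\frac{n-1}2\Big\rfloor .$$
The Yamabe constant is
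$$Y(M)=\inf_u \frac{E(u)}{\|u\|_q^2},\qquad E(u)=\int \frac{4(n-1)}{n-2}|du|^2+Ru^2 .$$
For the round sphere it equals $Y_n=n(n-1)|S^n|^{2/n}$.

Call a two-form $F\in L^p$ *admissible* if $F=dA$ for a real one-form $A\in L^n$ such that the magnetic Dirac equation $D_A\varphi=0$ has a nonzero solution in some $L^r$ with $r>\frac n{n-1}$. We use $|F|^2=\sum_{j<k}F_{jk}^2$. Admissibility and $\|F\|_p$ are conformally invariant. Set
$$b_n=\inf\{\|F\|_p: F\text{ admissible on }S^n\}.$$

For odd $m$ and an orthogonal complex structure $J$ on $\mathbb R^{m+1}$, let $\eta_J=\langle Jx,\cdot\rangle$ on $S^m$. For odd $n$, the potential $A_J=\frac n2\eta_J$ has a zero mode [LY, DM]. Let $\mathcal M$ be the orbit of $F_J=dA_J$ under the full conformal group. It does not depend on $J$.

### Previous results

Frank and Loss [FL] proved $b_n\ge Y_n/(4\sqrt\nu)$. Julio-Batalla [JB] proved $\|F\|_p>Y(M)/(4\sqrt\nu)$ on closed spin manifolds of positive scalar curvature. The best known bound on the sphere is due to Wang and Zhang ([WZ1] for $n=3$, [WZ2, Theorem 1.1] in general):
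$$\|F\|_p\ge \frac{Y_n}{2\sqrt\nu},\quad\text{with equality exactly when $n$ is odd and }F\in\mathcal M. \tag{1}$$
For $n=4$ they also proved $\|F\|_2>Y_4/2$. They asked whether (1) generalizes to closed spin manifolds.

### New results

**Theorem A.** Let $n\ge3$ be odd and $\alpha=\max\{2,n/2\}$. There is $c_n>0$ such that every admissible $F$ on $S^n$ satisfies
$$\|F\|_p\ge\frac{Y_n}{2\sqrt\nu}\left[1+c_n\Big(\inf_{F'\in\mathcal M}\frac{\|F-F'\|_p}{\|F\|_p}\Big)^{\alpha}\right].$$
This fails for every smaller exponent.

**Theorem B.** There is an absolute constant $C$ such that for every even $n\ge4$,
$$\frac{Y_n}{2\sqrt{\nu-1}}\le b_n\le C^{2/n}\,\frac{Y_n}{2\sqrt{\nu-1}} .$$
The upper bound is obtained with smooth potentials.

The lower bound improves (1) by the factor $\sqrt{n/(n-2)}$. Together, the two bounds show that in even dimensions the ratio of $b_n$ to the constant in (1) lies between $1+1/n$ and $1+C'/n$.

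**Theorem C.** If $Y(M)>0$, every admissible $F$ on $M$ satisfies
$$\|F\|_p\ge \frac{Y(M)}{4\sqrt\mu}.$$
For every $n\ge3$ the constant $1/(4\sqrt\mu)$ is optimal. In particular, the inequality $\|F\|_p\ge Y(M)/(2\sqrt\nu)$ fails on some closed spin manifold in every dimension.

In Theorem C, the inequality is new for even $n$ and the optimality is new for all $n$. For $n=4$ the lower bound in Theorem B is already in [WZ2]. We do not determine $b_n$ exactly for even $n$, and $c_n$ is not explicit.

From [WZ2] we take the two-form $\beta$ and the idea of combining the Lichnerowicz formula with a curvature identity. A new algebraic inequality (Lemma 1) removes a loss in that combination. Theorem A uses (1) and the global-to-local scheme of Bianchi and Egnell [BE]. Its exponent parallels that of Figalli and Zhang [FZ].

## 2. A weighted inequality

### Conventions

Hermitian products are antilinear in the first slot, and repeated indices are summed. We use Hermitian Clifford matrices with $\gamma_j\gamma_k=\delta_{jk}+i\sigma_{jk}$, and write $\gamma(v)=v_j\gamma_j$ and $\sigma(F)=\sum_{j<k}F_{jk}\sigma_{jk}$. With $\nabla=\nabla^{LC}-iA$,
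$$D_A=-i\gamma_j\nabla_j=D-\gamma(A),\qquad D_A^2=\nabla^*\nabla+\tfrac R4-\sigma(F),$$
$$[\nabla_j,\nabla_k]=\tfrac i2\sigma(\mathcal R(e^j\wedge e^k))-iF_{jk}.$$
Here the curvature operator $\mathcal R$ is the identity on the unit sphere.

For odd $m$ and a suitable $J$, the zero mode of [LY, DM] is a unit Killing spinor $\chi$ on $S^m$ with
$$D\chi=\tfrac m2\chi,\qquad\gamma(\eta_J)\chi=\chi. \tag{2}$$
This also holds for $m=1$ with the bounding spin structure.

In the Coulomb gauge, $A\in W^{1,p}$. Zero modes lie in every $L^r$ with $r<\infty$ (cf. [FL]). Indeed, write $A=A_1+A_2$ with $\|A_1\|_n$ small and $A_2$ bounded. Then $1-(D+i)^{-1}\gamma(A_1)$ is inverted by its Neumann series on any prescribed finite list of spaces $L^r$, $\frac n{n-1}<r<\infty$, and one bootstraps. Elliptic regularity now gives $\varphi\in W^{1,r}$ for all $r<n$ and $\varphi\in W^{2,r}$ for all $r<n/2$.

### The algebraic inequality

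For a unit spinor $\phi$ put
$$\beta_{jk}=\langle\phi,\sigma_{jk}\phi\rangle,\qquad G_{jk}=\langle\gamma_j\phi,\gamma_k\phi\rangle=\delta_{jk}+i\beta_{jk}.$$
Both $G$ and $2-G=\overline G$ are nonnegative. Hence $\beta$ has operator norm at most $1$, and $|\beta|^2\le\nu$. For a tuple of spinors $Z=(Z_j)$ put
$$\mathcal G(Z)=G_{jk}\langle Z_j,Z_k\rangle=|Z|^2-\beta_{jk}\operatorname{Im}\langle Z_j,Z_k\rangle\ge0 .$$
Let $N=n$ for even $n$, and $N=n+1$ for odd $n$.

**Lemma 1.** Suppose $\langle\phi,Z_j\rangle=0$ for all $j$. If $n$ is even, suppose also that $\phi$ and all $Z_j$ have the same chirality. Then
$$|\gamma_jZ_j|^2\le(N-2)\big(|Z|^2+\mathcal G(Z)\big).$$

*Proof.* For odd $n$, identify the spinor space with a half-spinor space in dimension $n+1$ and put $Z_{n+1}=0$. So we may assume $n=N$.

On the tensor square of the spinor space, let $K=\sum_j\gamma_j\otimes\gamma_j$, and let $P$ exchange the factors. Let $\Gamma=i^{N/2}\gamma_1\cdots\gamma_N$ be the chirality operator. We claim that
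$$K^2+PK\ge6\quad\text{on the subspace }\{\Gamma\otimes\Gamma=-1\}. \tag{3}$$
The $\gamma_j\otimes\gamma_j$ are commuting involutions. Consider a joint eigenspace with eigenvalues $\epsilon_j=\pm1$, and put $\kappa=\sum\epsilon_j$. On it, $\Gamma\otimes\Gamma=(-1)^{\kappa/2}$.

The Clifford monomials $\gamma_I$ form an orthogonal basis of the endomorphisms, so $P=2^{-N/2}\sum_I\gamma_I\otimes\gamma_I^*$. Also $\gamma_I^*=\operatorname{Re}\big((1-i)i^{|I|}\big)\gamma_I$. On the eigenspace, therefore,
$$P=2^{-N/2}\operatorname{Re}\Big[(1-i)\prod_j(1+i\epsilon_j)\Big]=\cos\frac{\pi\kappa}4+\sin\frac{\pi\kappa}4 .$$
If $\kappa=\pm2$, then $K^2+PK=6$. If $|\kappa|\ge6$, then $K^2+PK\ge30$. This proves (3).

Let $\psi$ be a unit spinor of chirality opposite to that of $\phi$. Put
$$y_j=\langle\phi,\gamma_j\psi\rangle,\qquad W_j=\gamma_j\psi-y_j\phi,\qquad \Xi=\phi\otimes\psi .$$
Then
$$|W|^2=N-|y|^2,\qquad |y|^2=\langle\Xi,PK\Xi\rangle,$$
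$$\mathcal G(W)=|K\Xi|^2-\langle y,Gy\rangle\ge|K\Xi|^2-2|y|^2 .$$
Since $0\le G\le2$, we have $(1+G)^{-1}\le1-G/3$. By (3),
$$\langle W,(1+G)^{-1}W\rangle\le N-\tfrac13\big(|y|^2+|K\Xi|^2\big)\le N-2 .$$
Finally, $\langle\psi,\gamma_jZ_j\rangle=\langle W,Z\rangle$. Apply Cauchy–Schwarz with weight $1+G$ and maximize over $\psi$. ∎

### The integral inequality

Let $\varphi$ be a zero mode and $f=|\varphi|$. On $\{f>0\}$ put $\phi=\varphi/f$ and $X=d\log f$, and write
$$\nabla_j\phi=ia_j\phi+Z_j,\qquad a_j\in\mathbb R,\quad\langle\phi,Z_j\rangle=0 .$$
Set $X,a,Z,\beta$ equal to zero on $\{f=0\}$, where $\nabla\varphi=0$ almost everywhere. The Dirac equation gives
$$\gamma(X+ia)\phi=-\gamma_jZ_j,\qquad |\gamma_jZ_j|^2=|X|^2+|a|^2-2\beta(X,a). \tag{4}$$

**Proposition 2.** Let $t=\frac{N-1}{N-2}$, $s=1/t$ and $u=f^s$. If $n$ is even, assume that $\varphi$ is chiral. Then $u\in W^{1,2}$ and
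$$\int u^2\langle F,\beta\rangle\ge2t\int|du|^2+\int u^2\Big(\frac{1+t}4R-\frac t2\langle\mathcal R\beta,\beta\rangle\Big). \tag{5}$$

*Proof.* Put $f_\varepsilon=(f^2+\varepsilon^2)^{1/2}$ and test the Lichnerowicz formula with $f_\varepsilon^{2s-2}\varphi$. For any $0<s<1$ this gives
$$\int f_\varepsilon^{2s-2}\big(|\nabla\varphi|^2-2(1-s)|df_\varepsilon|^2\big)=\int f_\varepsilon^{2s-2}f^2\big(\langle F,\beta\rangle-\tfrac R4\big). \tag{6}$$
The right side is bounded as $\varepsilon\to0$. Here $s\ge2/3$ and $|df_\varepsilon|\le|\nabla\varphi|$, so $\int_{f>0} f^{2s-2}|\nabla\varphi|^2<\infty$. Hence $u\in W^{1,2}$ and $du=suX$. Dominated convergence gives
$$\int u^2\langle F,\beta\rangle=\int u^2\big((2s-1)|X|^2+|a|^2+|Z|^2+\tfrac R4\big). \tag{7}$$

Multiplying the Dirac equation by $\gamma_k$ gives $\sigma_{jk}\nabla_j\varphi=-i\nabla_k\varphi$. Therefore
$$\nabla_j(f^2\beta_{jk})=2f^2a_k. \tag{8}$$
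Differentiating $a_k=\operatorname{Im}\langle\phi,\nabla_k\phi\rangle$ gives
$$(da)_{jk}=2\operatorname{Im}\langle Z_j,Z_k\rangle+\tfrac12(\mathcal R\beta)_{jk}-F_{jk}.$$
Pair this with $u^2\beta$ and integrate by parts using (8):
$$\int u^2\langle F,\beta\rangle=\int u^2\Big(2|a|^2+(2s-2)\beta(X,a)+|Z|^2-\mathcal G(Z)+\tfrac12\langle\mathcal R\beta,\beta\rangle\Big). \tag{9}$$

To justify this step, take a smooth $\zeta$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. By the regularity above, the vector field $\zeta(f/\varepsilon)u^2\beta_{jk}a_k$ lies in $W^{1,1}$, so its divergence has integral zero. The cutoff error is at most $C\int_{\varepsilon<f<2\varepsilon}f^{2s-2}|\nabla\varphi|^2$, which tends to zero. The same cutoff shows that $u\beta\in W^{1,2}$.

Now take $(1+t)$ times (7) minus $t$ times (9). Using $st=1$ and (4), the left side of (5) minus the right side equals
$$\int u^2\big(|Z|^2+t\,\mathcal G(Z)-(t-1)|\gamma_jZ_j|^2\big).$$
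Since $t-1=1/(N-2)$, this is nonnegative by Lemma 1. ∎

## 3. The lower bound in Theorem B

Let $n=2\nu$, and let $\Lambda_\pm(x)$ be the largest eigenvalue of $\sigma(F(x))$ on the half-spinor space $\Sigma^\pm$.

**Lemma 3.** Suppose $Y(M)>0$ and $F$ is admissible. Then there are nonzero zero modes of both chiralities, and
$$\min_\pm\|\Lambda_\pm\|_p\le\sqrt{\nu-1}\,\|F\|_p .$$

*Proof.* Multiplication by $A\in L^n$ is compact from $W^{1,2}$ to $L^2$. So $D_A^+$ has the same index as $D^+$. This index is zero by the Lichnerowicz theorem, since $M$ carries a metric of positive scalar curvature. The cokernel of $D_A^+$ consists of the negative zero modes. This proves the first claim.

Write $F=\sum_j\lambda_je^{2j-1}\wedge e^{2j}$ with $\lambda_1\ge\dots\ge\lambda_\nu\ge0$, in a possibly unoriented orthonormal frame. The eigenvalues of $\sigma(F)$ are the sums $\sum\pm\lambda_j$, and the parity of the number of minus signs determines the chirality. Thus
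$$\{\Lambda_+,\Lambda_-\}=\{x+\lambda_\nu,\ x-\lambda_\nu\},\qquad x=\lambda_1+\dots+\lambda_{\nu-1}.$$
Bonami's two-point inequality [Bo] states that for real $x,y$ and $p\ge2$,
$$\big(\tfrac12|x+y|^p+\tfrac12|x-y|^p\big)^{2/p}\le x^2+(p-1)y^2 .$$
Here $p=\nu$ and $x^2\le(\nu-1)\sum_{j<\nu}\lambda_j^2$. Hence $\frac12(\Lambda_+^p+\Lambda_-^p)\le(\nu-1)^{p/2}|F|^p$, and we integrate. ∎

On $S^n$ we have
$$\langle\mathcal R\beta,\beta\rangle\le \frac R{2(n-1)}, \tag{10}$$
since $|\beta|^2\le n/2$. With $t=\frac{n-1}{n-2}$, the right side of (5) is therefore at least $\frac12E(u)$. Choose a zero mode of the chirality with the smaller $\|\Lambda_\pm\|_p$. Hölder's inequality gives
$$\sqrt{\nu-1}\,\|F\|_p\|u\|_q^2\ge\int u^2\langle F,\beta\rangle\ge\tfrac12Y_n\|u\|_q^2 .$$
This is the lower bound. ∎

*Remark.* The same proof gives $\sqrt{\nu-1}\,\|F\|_p\ge\frac12Y(M)$ on $M=S^1\times S^{n-1}$, where (10) also holds. There the constant is attained. Take the periodic spin structure and $A=\frac{n-1}2\eta_J$, so that $\sqrt{\nu-1}\,|F|=R/2$. The product metric is a Yamabe minimizer when the circle is short [Sc].

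## 4. The upper bound in Theorem B

Let $m=n-3$. In this section $C$ and all $O$-constants are independent of $n$.

### Reduction to an ordinary differential equation

For $y$ in the unit ball of $\mathbb R^3$ put $r=|y|$ and $\rho=(1-r^2)/2$. Let $H^3$ be the ball with metric $\rho^{-2}dy^2$. The map
$$(\xi,y)\mapsto\Big(\frac{1-r^2}{1+r^2}\,\xi,\ \frac{2y}{1+r^2}\Big)$$
identifies $S^m\times H^3$ with $S^n\setminus S^2$. The round metric is $\big(\frac{1-r^2}{1+r^2}\big)^2$ times the product metric. For $m=1$ the induced spin structure on the circle is the bounding one.

Suppose that a nowhere vanishing $\mathbb C^2$-valued function $\psi$ on the Euclidean ball solves
$$\gamma_j\partial_j\psi+h\psi=0 \tag{11}$$
for a complex function $h$. Define
$$v=\frac m2-\rho\operatorname{Re}h,\qquad A'=-\operatorname{Im}h\,\frac{\langle\psi,\gamma_j\psi\rangle}{|\psi|^2}\,dy_j,\qquad A=v\,\eta_J+A'.$$
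As in [LY], $\gamma(A')\psi=-(\operatorname{Im}h)\psi$ in the Euclidean metric.

One chiral part of the product Dirac operator is $D_{H^3}-iD_{S^m}$. By (2) and conformal covariance, its magnetic version annihilates $\chi\otimes\rho\psi$ exactly when
$$\gamma_j(\partial_j-iA'_j)\psi+\rho^{-1}(\tfrac m2-v)\psi=0,$$
and this is (11). The corresponding spinor on $S^n$ has length comparable to $\rho^{-m/2}|\psi|$. If it is bounded, it solves the equation across $S^2$, which has codimension at least two.

Take $\psi=w(r)\big(z(r)+\gamma(y/r)\big)\psi_0$, with $\psi_0$ a constant unit spinor. Then (11) follows from
$$z'=\frac{2z}r-h(1-z^2),\qquad \frac{w'}w=-\frac2r-hz. \tag{12}$$
Thus any complex function $z$ avoiding $\pm1$ determines $h$, $w$ and a nowhere vanishing $\psi$.

### Choice of $z$

Let $\ell=1/(10\sqrt n)$. Fix a smooth $\vartheta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
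$$v_0=\frac m2\,\vartheta(4r)\exp\Big(-\frac2m\sqrt{r/\ell}\Big),\qquad h_0=\frac{m/2-v_0}\rho>0 .$$
Then $h_0\le3\sqrt{r/\ell}$ for $r\le\frac14$, and $h_0=m/(1-r^2)$ for $r\ge\frac12$.

Solve the first equation of (12) with $h=h_0$, backwards from $z(r_k)=1$, and let $r_k\uparrow1$. For decreasing $r$, the constant $1$ is an upper barrier and $0$ is a lower barrier. On $[\frac12,1)$ the function $z=r$ is also a lower barrier, since along it the right side equals $2-m\le1$. A subsequence therefore converges to a solution $z_0$ on $(0,1)$ with
$$0\le z_0<1,\qquad z_0\ge r\ \text{ on }[\tfrac12,1).$$
The upper inequality is strict because $z_0=1$ would force $z_0'>0$.

Define
$$z=\vartheta(r/\ell)\,\frac{i\ell}r+\big(1-\vartheta(r/\ell)\big)z_0 .$$
Its real part lies in $[0,1)$, so $z\ne\pm1$.

For $r\le\ell$ we obtain the smooth Loss–Yau solution
$$h=\frac{3i\ell}{\ell^2+r^2},\qquad \psi=\frac{(i\ell+\gamma(y))\psi_0}{(\ell^2+r^2)^{3/2}} .$$
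For $r\ge2\ell$ we have $v=v_0$ and $A'=0$. Hence $A$ is smooth on $S^n$ and vanishes for $r\ge\frac12$. In that region $(\log|w|)'\le-mr/(1-r^2)$, so $\rho^{-m/2}|\psi|$ is bounded. Thus $F=dA$ is admissible for every even $n\ge4$.

### Size of the field

It suffices to treat large $n$. From $(z_0/r^2)'\ge-h_0/r^2$ we get
$$z_0\le r^2\big(16+6(\ell r)^{-1/2}\big)\qquad(r\le\tfrac14).$$
Use the variable $x=r/\ell\in[1,2]$. On this interval $z_0=O(\ell)$ and $h_0$ is bounded in $C^1$. The differential equation then gives $z_0=O(\ell)$ in $C^2$. So $z=i\vartheta(x)/x+O(\ell)$ in $C^2$.

Now
$$\ell h=\frac{2z/x-\partial_xz}{1-z^2}.$$
For imaginary $z$ this quotient is imaginary, with denominator at least $1$. Hence $\ell h$ and $\operatorname{Re}h$ are both $O(1)$ in $C^1$, as functions of $x$.

It follows that on $r\le2\ell$,
$$|v-m/2|\le C,\qquad |dv|\le C/\ell,\qquad |dA'|\le C/\ell^2 .$$
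For $r\geq2\ell$ we have $|dv|\le Cn$. In the product metric, for $r\le\frac12$,
$$|F|^2=2(m-1)v^2+|dv|^2+|dA'|^2\le\frac{n^3}2\Big(1+\frac Cn\Big)\exp\Big(-\frac4m\sqrt{r/\ell}\Big).$$
We used that this exponential is bounded below by an absolute positive constant. Therefore
$$\int|F|^{n/2}\le C\Big(\frac{n^3}2\Big)^{n/4}|S^{n-3}|\int_0^\infty e^{-\sqrt{r/\ell}}r^2\,dr\le C\Big(\frac{n^3}2\Big)^{n/4}|S^n|,$$
because the last integral is $O(n^{-3/2})$ and $|S^n|/|S^{n-3}|\sim(2\pi/n)^{3/2}$. On the other hand,
$$\Big(\frac{Y_n}{2\sqrt{\nu-1}}\Big)^{n/2}=\Big(\frac{n^2(n-1)^2}{2(n-2)}\Big)^{n/4}|S^n|\ge\Big(\frac{n^3}2\Big)^{n/4}|S^n| .$$
This completes the proof of Theorem B. ∎

## 5. Proof of Theorem A

Let $n=2\nu+1$. In this section the measure on $S^n$ has total mass one, and constants in $\lesssim$ depend only on $n$. Then $\|F_J\|_p=n\sqrt\nu$. Define the deficit $\delta\ge0$ by $\|F\|_p=n\sqrt\nu(1+\delta)$.

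With $t=\frac n{n-1}$, Proposition 2 reads
$$I:=\int u^2\langle F,\beta\rangle\ge2t\|du\|_2^2+n\nu\|u\|_2^2+\frac t2\int u^2(\nu-|\beta|^2). \tag{13}$$

At each point the largest eigenvalue of $\sigma(F_J)$ is $n\nu$, and it is simple. By (13), a zero mode of $A_J$ has constant length and lies everywhere in this eigenline. Hence $\ker D_{A_J}$ is one-dimensional.

Suppose the stability inequality fails. The relative distance to $\mathcal M$ is at most $2$, so there are admissible $F_k\notin\mathcal M$ with
$$\delta_k\to0,\qquad \delta_k=o\big(\operatorname{dist}_p(F_k,\mathcal M)^\alpha\big).$$
We show that, along a subsequence, $\operatorname{dist}_p(F_k,\mathcal M)^\alpha\lesssim\delta_k$. This is a contradiction.

### Step 1. Compactness

The Coulomb potentials $A_k$ are bounded in $L^n$. Normalize the zero modes $\varphi_k$ in $L^{2n/(n-1)}$. Then $D\varphi_k$ is bounded in $L^{2n/(n+1)}$. All three norms are conformally invariant. After stereographic projection, $\varphi_k$ is therefore bounded in $\dot W^{1,2n/(n+1)}(\mathbb R^n)$.

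We use the following fact [So]. If a bounded sequence in $\dot W^{1,r}(\mathbb R^n)$, $1<r<n$, does not tend to zero in $L^{nr/(n-r)}$, then after translations and norm-preserving dilations a subsequence has a nonzero weak limit.

Returning to the sphere, we may thus assume that $\varphi_k\to\varphi\ne0$ in $L^2$, $A_k\rightharpoonup A$ in $L^n$, and $F_k\rightharpoonup dA$ in $L^p$. Then $D_A\varphi=0$. By (1) and lower semicontinuity, $dA\in\mathcal M$ and $\|F_k\|_p\to\|dA\|_p$. So $F_k$ converges strongly. After one more conformal map, $F_k\to F_J$.

Return to the Coulomb gauge, so that $A_k\to A_J$ in $L^n$. For $1<r<n$,
$$\|\varphi_k\|_{W^{1,r}}\le C_r\|A_k-A_J\|_n\|\varphi_k\|_{W^{1,r}}+C_r\|\varphi_k\|_2 .$$
Hence normalized zero modes subconverge in every $L^r$, $r<\infty$, to a nonzero zero mode of $A_J$. After scaling, $u_k\to1$ in $L^q$.

A conformal map $\Psi$ replaces $u$ by $u_\Psi=|\Psi'|^{s(n-1)/2}\,u\circ\Psi$. Let $\Psi_b$ be the time-one flow of $\nabla(b\cdot x)$. After a change of variables, the map $(b,u)\mapsto\int x\,u_{\Psi_b}$ is seen to be smooth on $\mathbb R^{n+1}\times L^q$. Its $b$-derivative at $(0,1)$ is a nonzero multiple of the identity. By the implicit function theorem we may also assume
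$$\int x\,u_k=0,\qquad\|u_k\|_q=1 .$$
We now drop the index $k$.

### Step 2. The modulus is almost constant

Let $\bar u$ be the mean of $u$. The function $u-\bar u$ is orthogonal to the spherical harmonics of degree at most one. Taylor expansion and the Sobolev–Poincaré inequality give
$$1-\|u\|_2^2=(q-2)\|u-\bar u\|_2^2+o(\|u-\bar u\|_q^2)\le\Big(\frac{q-2}{2(n+1)}+o(1)\Big)\|du\|_2^2 .$$
We have
$$n\nu\,\frac{q-2}{2(n+1)}=\frac{n(n-1)}{(n-2)(n+1)}\le\frac32<2t,$$
and $I\le n\nu(1+\delta)$ by Hölder's inequality. So (13) yields
$$\|du\|_2^2+\|u-1\|_q^2+(1-\|u\|_2^2)+\int(1+u^2)(\nu-|\beta|^2)\lesssim\delta. \tag{14}$$
For the last term we used $1\le2u^2+2(u-1)^2$.

### Step 3. The field is close to $n\beta$

Put $U=F/\|F\|_p$, and define $V$ by $|V|^{p-2}V=u^2\beta/\sqrt\nu$. Then $\|V\|_p\le1$. We use the standard convexity inequality
$$\tfrac1p|U|^p+\tfrac{p-1}p|V|^p-|V|^{p-2}\langle V,U\rangle\gtrsim(|U|+|V|)^{p-2}|U-V|^2 .$$
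Step 2 also shows $I\ge n\nu$, so integration gives
$$\int(|U|+|V|)^{p-2}|U-V|^2\lesssim\delta. \tag{15}$$
With $\theta=|\beta|/\sqrt\nu\in[0,1]$,
$$|V-\beta/\sqrt\nu|\le|u^{4/(n-2)}-1|+2(1-\theta). \tag{16}$$

If $n=3$, then (15) and Hölder's inequality give $\|U-V\|_{3/2}^2\lesssim\delta$. Also $\|u^4-1\|_{3/2}\lesssim\|u-1\|_6$. So (14) and (16) give $\|F-3\beta\|_{3/2}^2\lesssim\delta$.

If $n\ge5$, let $r\in\{2,p\}$. Then $|u^{4/(n-2)}-1|^r\lesssim|u-1|^2+|u-1|^q$, so (14) and (16) give $\|V-\beta/\sqrt\nu\|_r^r\lesssim\delta$. Together with (14), this shows that $\{|V|<\frac12\}$ has measure $O(\delta)$.

Inequality (15) gives $\|U-V\|_p^p\lesssim\delta$. It also bounds $\int|U-V|^2$ over $\{|V|\ge\frac12\}$. On the complement use $|U-V|^2\le1+|U-V|^p$.

We have shown
$$\|F-n\beta\|_p^\alpha\lesssim\delta\quad(n\ge3),\qquad\|F-n\beta\|_2^2\lesssim\delta\quad(n\ge5). \tag{17}$$

### Step 4. A spectral gap argument

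Let $\tau=u\beta$. By (14), $\|\tau\|_2^2\ge\nu-O(\delta)$ and $\|\tau-\beta\|_2^2\lesssim\delta$. By (8),
$$|d^*\tau|^2\le u^2\big(4|a|^2+8|X||\beta a|+4|X|^2\big). \tag{18}$$

Pair the first equation of (4) with $i\gamma(a)\phi$ and take real parts. The components of the spinors $\gamma_j\gamma(a)\phi$ orthogonal to $\phi$ have total squared length $(n-1)|a|^2-|\beta a|^2$. Hence
$$|a|^2-\beta(X,a)\le|Z|\sqrt{(n-1)|a|^2-|\beta a|^2}\le\frac{n-1}2|Z|^2+\frac{|a|^2}2-\frac{|\beta a|^2}{2(n-1)} .$$
Rearranging,
$$n|a|^2\le(n-1)(|a|^2+|Z|^2)+2|X||\beta a|-\frac{|\beta a|^2}{n-1}.$$
Insert this in (18). The negative term absorbs the mixed terms, at the cost of a multiple of $u^2|X|^2$. By (7) and (14),
$$\int u^2(|a|^2+|Z|^2)\le \frac{n\nu}2+O(\delta).$$
Therefore
$$\|d^*\tau\|_2^2\le2(n-1)\nu+O(\delta)\le2(n-1)\|\tau\|_2^2+O(\delta). \tag{19}$$

The coexact part of $\tau$ has squared $L^2$ norm $O(\delta)$. For $n\ge5$ this follows from (17), because $F$ is exact. For $n=3$, the form $f^2\beta$ is, up to sign, the Hodge dual of the divergence-free current $\langle\varphi,\gamma_j\varphi\rangle$. It is therefore closed. Thus $d\tau=(s-2)uX\wedge\beta$, and $\|d\tau\|_2^2\lesssim\delta$ by (14).

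On exact two-forms on $S^n$, the Laplacian has eigenvalues $(j+1)(j+n-2)$, $j\ge1$ [IT]. The lowest is $2(n-1)$. Its eigenspace consists of the restrictions $\omega_L$ of the constant forms $\langle L\cdot,\cdot\rangle$, with $L$ skew-symmetric on $\mathbb R^{n+1}$. By (19) and the spectral gap, there is such an $L$, of bounded norm, with
$$\|\beta-\omega_L\|_2^2\lesssim\delta .$$

### Step 5. Conclusion

Let $l_0,\dots,l_\nu\ge0$ be the entries of the block normal form of $L$, and put $S=\sum l_j^2$. Then $|\omega_L|^2(x)=S-|Lx|^2$. By (14) and Step 4, the function $S-\nu-|Lx|^2$ has $L^1$ norm $O(\sqrt\delta)$ on the sphere.

All norms on quadratic forms are equivalent, so $S-\nu-l_j^2=O(\sqrt\delta)$ for each $j$. Summing over $j$ gives $S=\nu+1+O(\sqrt\delta)$, and then $l_j=1+O(\sqrt\delta)$. Thus $L$ is within $O(\sqrt\delta)$ of an orthogonal complex structure $J'$.

It follows that $\|\beta-\omega_{J'}\|_2^2\lesssim\delta$. Both forms are bounded, so $\|\beta-\omega_{J'}\|_p^\alpha\lesssim\delta$. Since $F_{J'}=n\omega_{J'}$, (17) gives $\|F-F_{J'}\|_p^\alpha\lesssim\delta$. This proves the inequality.

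### Optimality of the exponent

Fix a smooth function $h$ supported in a fixed small coordinate ball. Let $A'_k=k^{-1}h\sin(kx_1)\,dx_2$ and $\epsilon_k=\|A'_k\|_\infty$.

The kernel of $D_{A_J}$ is one-dimensional. So for small $\lambda$ and large $k$, the operator $D_{(1+\lambda)A_J+A'_k}$ has exactly one eigenvalue near zero. This eigenvalue is continuous in $\lambda$, and by (2) it lies within $\epsilon_k$ of $-n\lambda/2$. It therefore vanishes for some $|\lambda|\le\epsilon_k$. We obtain admissible fields
$$F_k=F_J+h\cos(kx_1)\,dx_1\wedge dx_2+o(1),$$
with an error that tends to zero uniformly.

Expand $|F_k|^p$ about $F_J$, which has constant nonzero length. The linear term integrates to $o(1)$. Thus
$$\limsup\delta_k\lesssim\int (h^2+|h|^\alpha).$$

Any sequence $F'_k\in\mathcal M$ has a subsequence that converges either strongly or weakly to zero. In the second case, $\liminf\|F_k-F'_k\|_p\ge\|F_J\|_p$, because $F_k\rightharpoonup F_J$. In the first case, with limit $F'$, we have $\|F_J-F'\|_p\le\liminf\|F_k-F'_k\|_p$. The triangle inequality then gives
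$$2\liminf\|F_k-F'_k\|_p\ge\liminf\|F_k-F_J\|_p\gtrsim\|h\|_p .$$
So $\liminf\operatorname{dist}_p(F_k,\mathcal M)\gtrsim\|h\|_p$ whenever $\|h\|_p\le1$.

For $n=3$, take $h=\varepsilon h_1$ with $h_1\neq0$ fixed. For $n\ge5$, take $\|h\|_p=\varepsilon$ with support so small that $\int h^2\le\varepsilon^p$. For large $k$, the deficit is $\lesssim\varepsilon^\alpha$ and the distance is $\gtrsim\varepsilon$. Letting $\varepsilon\to0$ excludes every smaller exponent. ∎

## 6. Proof of Theorem C

### The inequality

We follow [FL]. Zero modes satisfy the refined Kato inequality $|df|^2\le\frac{n-1}n|\nabla\varphi|^2$. Use (6) with $s=\frac{n-2}{n-1}$. Its left side is at least $s^{-1}\|d(f_\varepsilon^s)\|_2^2$. Letting $\varepsilon\to0$ gives, for $u=f^s$,
$$\int u^2\langle F,\beta\rangle\ge\tfrac14E(u)\ge\tfrac14Y(M)\|u\|_q^2 .$$
For odd $n$, conclude with $|\beta|\le\sqrt\mu$ and Hölder's inequality. For even $n$, choose the chirality by Lemma 3.

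### Optimality

Let $g_{FS}$ be the metric on $\mathbb{CP}^\mu$ induced by the Hopf fibration. It is Einstein, with scalar curvature $R_0=4\mu(\mu+1)$. Give $S^{2\mu+1}$ the Berger metric $g_{FS}+\varepsilon^2\eta_J^2$.

For odd $n$, let $M_\varepsilon$ be this manifold. For even $n$, let $M_\varepsilon$ be its product with a circle of length $2\pi\varepsilon$ carrying the periodic spin structure. In both cases the scalar curvature is $R_\varepsilon=R_0-2\mu\varepsilon^2$, and the volume $V_\varepsilon$ tends to zero.

*The zero mode.* Let $\gamma_0=\gamma(\varepsilon\eta_J)$. We use the decomposition of the Dirac operator on a circle bundle [AB]. On spinors of Fourier mode $k$ along the fibre it reads
$$D=D_h\pm\frac k\varepsilon\gamma_0\pm\frac\varepsilon4\gamma_0\sigma(d\eta_J),$$
where $D_h$ is the corresponding twisted Dirac operator of the base. The signs depend on conventions and do not matter here.

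Let $\chi$ be the lift of the parallel spinor of the canonical spin$^c$ structure of $\mathbb{CP}^\mu$. It has $|k|=\frac{\mu+1}2$, $D_h\chi=0$ and $\sigma(d\eta_J)\chi=\pm2\mu\chi$. So $\chi$ is a zero mode for
$$A_\varepsilon=\tfrac12\big(\pm(\mu+1)\pm\mu\varepsilon^2\big)\eta_J .$$
For even $n$, extend it constantly along the extra circle. Since $|d\eta_J|=2\sqrt\mu$,
$$\sqrt\mu\,\|dA_\varepsilon\|_p=\big(\tfrac14R_0+o(1)\big)V_\varepsilon^{2/n}.$$

It remains to prove
$$Y(M_\varepsilon)\ge(R_0-o(1))V_\varepsilon^{2/n}. \tag{20}$$

*Proof of (20).* Normalize the measure to have mass one, also in $E$. Write $v=v_1+v_2$, where $v_1$ is the average of $v$ over the torus fibres of $M_\varepsilon\to\mathbb{CP}^\mu$. The torus acts by isometries, so $E(v)=E(v_1)+E(v_2)$.

On a closed $d$-dimensional Einstein manifold with scalar curvature $R_0>0$,
$$\|v_1\|_q^2\le\|v_1\|_2^2+\frac{(q-2)(d-1)}{R_0}\|dv_1\|_2^2\qquad\Big(2<q<\frac{2d}{d-2}\Big);$$
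see [BV], and [Be] for $S^2$. Here $d=2\mu<n$ and $R_\varepsilon\le R_0$. Hence $\|v_1\|_q^2\le E(v_1)/R_\varepsilon$.

For $v_2$, multiply the metric by $\varepsilon^{-2}$. The resulting manifolds have uniformly bounded curvature, and their unit balls have volume bounded below. They therefore satisfy the embedding $W^{1,2}\subset L^q$, for the Riemannian measure, with a uniform constant [H, Chapter 3].

The rescaled fibres are fixed flat tori on which $v_2$ has mean zero. So the $L^2$ term is controlled by the gradient term. Scaling back and normalizing the measure gives
$$\|v_2\|_q^2\le CV_\varepsilon^{2/n}\|dv_2\|_2^2=o(1)\,E(v_2).$$
By the triangle and Cauchy–Schwarz inequalities,
$$\|v\|_q^2\le(R_\varepsilon^{-1}+o(1))\,E(v).$$
This is (20), so $1/(4\sqrt\mu)$ is optimal. The last assertion of Theorem C follows from $4\sqrt\mu>2\sqrt\nu$. ∎

## References

- [AB] B. Ammann, C. Bär, *The Dirac operator on nilmanifolds and collapsing circle bundles*, Ann. Global Anal. Geom. 16 (1998).
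- [Be] W. Beckner, *Sharp Sobolev inequalities on the sphere and the Moser–Trudinger inequality*, Ann. of Math. 138 (1993).
- [BE] G. Bianchi, H. Egnell, *A note on the Sobolev inequality*, J. Funct. Anal. 100 (1991).
- [BV] M.-F. Bidaut-Véron, L. Véron, *Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations*, Invent. Math. 106 (1991).
- [Bo] A. Bonami, *Étude des coefficients de Fourier des fonctions de $L^p(G)$*, Ann. Inst. Fourier 20 (1970).
- [DM] G. V. Dunne, H. Min, *Abelian zero modes in odd dimensions*, Phys. Rev. D 78 (2008).
- [FZ] A. Figalli, Y. R.-Y. Zhang, *Sharp gradient stability for the Sobolev inequality*, Duke Math. J. 171 (2022).
- [FL] R. L. Frank, M. Loss, *Which magnetic fields support a zero mode?*, J. Reine Angew. Math. 788 (2022).
- [H] E. Hebey, *Nonlinear Analysis on Manifolds: Sobolev Spaces and Inequalities*, Courant Lecture Notes 5.
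- [IT] A. Ikeda, Y. Taniguchi, *Spectra and eigenforms of the Laplacian on $S^n$ and $P^n(\mathbb C)$*, Osaka J. Math. 15 (1978).
- [JB] J. Julio-Batalla, *Spinor inequality for magnetic fields on spin manifolds*, arXiv:2603.23218.
- [LY] M. Loss, H.-T. Yau, *Stability of Coulomb systems with magnetic fields III*, Comm. Math. Phys. 104 (1986).
- [Sc] R. Schoen, *Variational theory for the total scalar curvature functional for Riemannian metrics and related topics*, Lecture Notes in Math. 1365 (1989).
- [So] S. Solimini, *A note on compactness-type properties with respect to Lorentz norms of bounded subsets of a Sobolev space*, Ann. Inst. H. Poincaré Anal. Non Linéaire 12 (1995).
- [WZ1] G. Wang, M. Zhang, *The sharp curl-Sobolev inequality*, arXiv:2607.23827.
- [WZ2] G. Wang, M. Zhang, *Another sharp criterion for Dirac zero modes*, arXiv:2609.34958.
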